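\documentclass[a4paper,british]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,babel}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Equivalence of inverse problems with unknown and with known operators}
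\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear inverse problem $Y=Kf+\epsilon Z$ when the operator is only available through a noisy observation $T=K+\delta W$. A randomisation of $(Y,T)$ is constructed which is close in total variation to the data of an inverse problem with a known operator and noise level $(1+o(1))(\epsilon^2+\delta^2\|f\|^2)^{1/2}$. A randomisation in the opposite direction shows that this level is optimal. The equivalence covers mildly and severely ill-posed operators and every ratio of the noise levels. It holds on Sobolev balls of regularity $s>1/2$, and this threshold is sharp. Contraction rates, adaptation and coverage of credible sets thereby carry over to unknown operators, for arbitrary priors. We also find the exact asymptotic minimax risk for all $s>0$. The results rest on a non-asymptotic reduction which admits any Gaussian noise in the operator.
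\end{abstract}

\section{Introduction}

For a known forward operator, the frequentist analysis of Bayesian inverse problems goes far beyond consistency. There are optimal contraction rates \cite{KVZ,Ray}, adaptive procedures \cite{KSVZ} and coverage guarantees for credible sets \cite{KVZ,SVZ}. Much less is available if the operator has itself been measured. We show that the theory need not be rebuilt for this case. The uncertainty in the operator can be converted into additional noise in the data, and we determine exactly how much.

Suppose that we observe
\begin{equation}\label{eq:model}
Y=Kf+\epsilon Z,\qquad T=K+\Xi ,
\end{equation}
where $Z$ is Gaussian white noise, $\epsilon>0$ is known, and $\Xi$ is an independent centred Gaussian perturbation with a known law. The target is $f$, while $K$ is a nuisance parameter. If $K$ is diagonal in a known basis and $\Xi$ perturbs the diagonal, this is the model of Cavalier and Hengartner \cite{CH}, see also \cite{JS,Kroll}. If $\Xi=\delta W$ for a matrix $W$ of independent standard normal entries, the operator is completely unknown. For this case Efromovich and Koltchinskii \cite{EK} and Hoffmann and Rei\ss{} \cite{HR} found the minimax rates of estimation. They agree with the rates for a known operator at noise level $\epsilon\vee\delta$.

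The Bayesian analysis was initiated by Trabs \cite{Trabs}, who calls these two cases Models B and C. He obtains optimal contraction rates up to logarithmic factors for truncated product priors. For mildly ill-posed problems his rates require $\delta\lesssim\epsilon$ in general, and a bound on the number of operator parameters which excludes Model C. Credible sets are not considered. Since then, Bernstein--von Mises theorems have been proved for a scalar parameter of the operator \cite{MVZ,MV}, and for quasi-posteriors in the related instrumental variable model \cite{Kato,Kankanala}. Each of these results concerns a particular loss, functional or family of priors.

Here we compare the experiments themselves. Consider Model C, let $A$ be a known operator, and let $K$ range over a class of operators with $\|Kh\|\ge\|Ah\|$ for all $h$. No knowledge of the singular functions of $K$ is assumed, and $K$ need not be close to $A$. Our main result is that, for inference on $f$, the observation $(Y,T)$ is equivalent to
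\begin{equation}\label{eq:limit}
X=Af+(1+o(1))\sqrt{\epsilon^2+\delta^2\|f\|^2}\;Z .
\end{equation}
In one direction, a randomisation of $(Y,T)$ has the law of $X$ up to a vanishing error in total variation, whatever the true $K$ is. In the other direction, $X$ suffices to reproduce $(Y,T)$ under a least favourable distribution of $K$. Theorem~\ref{thm:equiv} gives the precise statement for Sobolev regularity $s>1/2$, and Theorem~\ref{thm:fail} shows that it is false for $s\le1/2$. The operator and the noise level in \eqref{eq:limit} can also be chosen from the data, without knowledge of the regularity or of the degree of ill-posedness.

Any Bayes procedure for the operator $A$ can therefore be applied to the randomised data and keeps its frequentist properties. No prior on $K$ is needed. As a further application we determine Pinsker's constant for the model of \cite{EK,HR}. It has a phase transition: below an explicit value of $\delta/\epsilon$, not knowing the operator costs nothing in the minimax sense.

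The noise level in \eqref{eq:limit} is easy to guess, since $Y-Tf=\epsilon Z-\delta Wf$. This identity goes back to Anderson and Rubin \cite{AR}, and inflating the noise is the idea of the approximation error approach of Kaipio and Somersalo \cite{KS}. However, $Y-Tf$ is correlated with $T$, so $T$ cannot be treated as a known operator. There is also a second difficulty. Any inversion leaves noise whose covariance depends on $K$. An approximation in total variation needs this covariance in Hilbert--Schmidt norm, whereas near the threshold $s=1/2$ the relative error of $T$ is small only in operator norm.

We avoid estimating the covariance. A small fraction of the information in $T$ is used to answer a long sequence of adaptively chosen, noisy matrix--vector queries. From these queries we generate Gaussian noise whose covariance is a prescribed function of the unknown operator, namely the part that is missing to make the final noise white. A power series identity ensures that the errors of the queries become part of this covariance. The remaining approximation error is exponentially small in the dimension.

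Total variation comparisons of nonparametric experiments go back to Brown and Low \cite{BL}. The closest result that we know of is due to Meister \cite{Meister}, who reduces functional linear regression to a white noise inverse problem. In that model the empirical covariance operator generates the data and is observed without error, so the correlation described above does not occur.

Section~\ref{sec:setting} introduces the effective noise. Section~\ref{sec:reduction} contains the non-asymptotic reduction and its converse for general Gaussian $\Xi$. The infinite dimensional Model C is treated in Section~\ref{sec:equiv}, and the statistical consequences follow in Section~\ref{sec:appl}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Setting and effective noise}\label{sec:setting}

We write $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Symmetric matrices are ordered as quadratic forms. The law of $(Y,T)$ is $\P_{f,K}$. The total variation distance $\TV(P,Q)=\sup_B|P(B)-Q(B)|$ is applied to random elements through their laws. A \emph{randomisation} of an observation is a measurable function of that observation and of independent auxiliary random variables. The letter $\xi$ always denotes standard normal vectors, and $G$ a matrix with independent standard normal entries. The symbols $\lesssim$ and $\simeq$ hide constants, which are universal in the finite dimensional results.

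In this section and the next, $f\in\R^p$ and $K\in\R^{p\times p}$ is invertible. One may think of $K$ as a Galerkin matrix. The \emph{effective noise covariance} and the whitened operator are
\[
\Sigma_f:=\Cov(Y-Tf)=\epsilon^2I+\Cov(\Xi f),\qquad A_{f,K}:=\Sigma_f^{-1/2}K .
\]
For a centred Gaussian matrix $N$ put $v(N)^2:=\sup_{\|B\|_\HS\le1}\Var\langle B,N\rangle_\HS$. The size of the operator noise relative to the operator is measured by
\[
\nu(f,K):=v\big(\Sigma_f^{-1/2}\,\Xi\,A_{f,K}^{-1}\big).
\]

\begin{example}~
\begin{enumerate}
\item In Model B, $K$ is diagonal and $\Xi=\delta\operatorname{diag}(W_1,\dots,W_p)$. Then $\Sigma_f=\operatorname{diag}(\epsilon^2+\delta^2f_k^2)$ and $\nu=\delta\|K^{-1}\|$.
\item In Model C we have $\Sigma_f=(\epsilon^2+\delta^2\|f\|^2)I$ and again $\nu=\delta\|K^{-1}\|$.
\item Suppose that $K$ is learned from training pairs $(x_i,Kx_i+\delta\xi_i)$ with an invertible matrix $S=\sum_ix_ix_i^\top$. The least squares estimator is $T=K+\delta WS^{-1/2}$. Hence $\Sigma_f=(\epsilon^2+\delta^2\|S^{-1/2}f\|^2)I$ and $\nu=\delta\|S^{-1/2}K^{-1}\|$.
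\end{enumerate}
\end{example}

\section{Reduction to a known operator}\label{sec:reduction}

The first theorem turns $(Y,T)$ into a standard linear model with an observed operator $\hat A$.

\begin{thm}\label{thm:reduction}
There are universal constants $c,C>0$ with the following property. Let $0<\eta\le1/16$ and let $n\ge p$ be an integer. There is a randomisation $(\hat A,X)\in\R^{p\times p}\times\R^p$ of $(Y,T)$, depending only on $\eta,n,\epsilon$ and the law of $\Xi$, such that for all $(f,K)$ with
\begin{equation}\label{eq:cond}
\nu(f,K)\sqrt n\le c\,\eta^{3/2}
\end{equation}
we have, with $\xi$ independent of $\hat A$,
\[
\TV\big((\hat A,X),(\hat A,\hat Af+\xi)\big)\le Ce^{-n/2}.
\]
Moreover, with probability at least $1-2e^{-n/2}$,
\[
(1-9\eta)\|A_{f,K}h\|\le\|\hat Ah\|\le\|A_{f,K}h\|\qquad\text{for all }h\in\R^p .
\]
\end{thm}

In Model C, condition \eqref{eq:cond} with $n=p$ says that $\delta\sqrt p\,\|K^{-1}\|$ is small. This is the usual requirement for the perturbed Galerkin matrix to be stably invertible, cf.\ \cite{HR,Trabs}, and it puts no restriction on $f$ or $\epsilon$. The randomisation is explicit and uses $O(n)$ operations with $p\times p$ matrices. Its core is the following result, which removes an unknown perturbation of the identity.

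\begin{prop}\label{prop:key}
There are universal constants $c_1,C>0$ with the following property. Let $0<a\le1/4$, $n\ge p$ and $\tau=c_1a^2/\sqrt n$, and suppose that we observe independent
\[
U\sim\cN\big((I+E)g,(1-8a^2)I\big),\qquad\hat E=E+\tau G .
\]
There is a randomisation $X$ of $(U,\hat E)$ such that $\TV(X,\cN(g,I))\le Ce^{-n/2}$ for all $E\in\R^{p\times p}$ and $g\in\R^p$ with $\|E\|\le a^2/4$ and $\|g\|\le4\sqrt n/a$.
\end{prop}

The information $K^\top\Sigma_f^{-1}K$ recovered in Theorem~\ref{thm:reduction} is all that is available, even if the operator is known to be close to a given $K_0$.

\begin{thm}\label{thm:converse}
Let $K_0$ be invertible, $\Sigma$ positive definite and $0<\eta\le1/16$. Put $A=\Sigma^{-1/2}K_0$ and $\nu=v(\Sigma^{-1/2}\Xi A^{-1})$, and let $\mu$ be the law of $K_0+\eta^{-1/2}\Xi$. There is a randomisation $(Y',T')$ of $X=(1+3\eta)Af+\xi$, not depending on $f$, such that
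\[
\TV\Big((Y',T'),\int\P_{f,K}\,\mathrm d\mu(K)\Big)\le C\nu\sqrt p\,\eta^{-3/2}\qquad\text{for all $f$ with }\Sigma_f\ge\Sigma ,
\]
where $C$ is universal.
\end{thm}

\section{A completely unknown operator and the resulting equivalence}\label{sec:equiv}

From now on $f\in\ell^2$ and $\Xi=\delta W$ for an infinite matrix $W$ of independent standard normal variables. Let $(e_k)$ be the standard basis and $P_k$ the orthogonal projection onto $V_k=\Span\{e_1,\dots,e_k\}$. Define
\[
H^s(R):=\Big\{f:\sum_{k\ge1}k^{2s}f_k^2\le R^2\Big\},\qquad\sigma_r:=\sqrt{\epsilon^2+\delta^2r^2},\qquad\sigma(f):=\sigma_{\|f\|}.
\]
The ill-posedness is described by a non-increasing positive sequence $(\rho_k)$ with $\sup_k\rho_{2k}/\rho_k<1$, and we set $D=\operatorname{diag}(\rho_k)$. This includes $\rho_k=k^{-t}$ and $\rho_k=\exp(-k^t)$ for every $t>0$. For a wavelet basis on a $d$-dimensional domain, the usual indices $s$ and $t$ have to be divided by $d$.

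\begin{assumption}\label{ass:K}
For a fixed $L\ge1$, the operator belongs to the class $\cK$ of all $K$ with
\[
\|Kh\|\vee\|K^*h\|\le L\|Dh\|\quad(h\in\ell^2),\qquad\|Kh\|\ge L^{-1}\rho_k\|h\|\quad(h\in V_k,\ k\ge1).
\]
\end{assumption}

The elliptic operators of \cite[Assumption 3.1]{HR} have these properties. We require neither self-adjointness nor the band structure used in \cite{Trabs}. For a known bounded operator $A$ let
\[
\cK_A:=\{K\in\cK:\|Kh\|\ge\|Ah\|\text{ for all }h\in\ell^2\}.
\]
If they were known, these operators would be at least as informative as $A$, cf.\ \cite{HT}.

\begin{thm}\label{thm:equiv}
Let $s>1/2$, $R,r>0$ and $0<\lambda_-<1<\lambda_+$. The following holds as $\delta\to0$, uniformly in $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a randomisation $X$ of $(Y,T)$, depending only on $A,r,\lambda_+,\epsilon,\delta$, such that
\[
\sup_{f\in H^s(R),\,\|f\|\le r}\ \sup_{K\in\cK_A}\TV\big(X,\;Af+\lambda_+\sigma_rZ\big)\to0 .
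\]
\item[(ii)] Suppose that $L_0^{-1}\|Dh\|\le\|Ah\|$ and $\|Ah\|\vee\|A^*h\|\le L_0\|Dh\|$ for all $h$ and some $L_0<L$. There are probability measures $\mu_f$ on $\cK_A$ and a randomisation $(Y',T')$ of $Af+\lambda_-\sigma_rZ$, the latter not depending on $f$, such that
\[
\sup_{f\in H^s(R),\,\|f\|\ge r}\TV\Big((Y',T'),\int\P_{f,K}\,\mathrm d\mu_f(K)\Big)\to0 .
\]
\end{enumerate}
\end{thm}

By a diagonal argument we may let $\lambda_\pm\to1$ slowly, and this is the meaning of \eqref{eq:limit}. With $r=R$, part (i) covers the whole Sobolev ball. The regularity condition cannot be relaxed.

\begin{thm}\label{thm:fail}
Let $\rho_k=k^{-t}$, $A=D$, $L>2^t$, $0<r<R$ and $\epsilon\lesssim\delta\to0$. If $0<s<1/2$, then no randomisation satisfies Theorem~\ref{thm:equiv}(i), however large $\lambda_+$ is. If $s=1/2$, the same is true for all $\lambda_+$ sufficiently close to one.
\end{thm}

Part (i) of Theorem~\ref{thm:equiv} is derived from a data-driven version, which needs neither $A$ nor $r$ and retains the information of the true operator. It applies to every $f\in\ell^2$ if we accept an approximation error. For small $\delta$ let
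\[
t_k:=\delta\sqrt k\log^2(k+1),\qquad p_\delta:=\max\{k:\rho_k\ge2Lt_k\},
\]
and note that $p_\delta\to\infty$ as $\delta\to0$.

\begin{prop}\label{prop:adaptive}
Let $0<\eta\le1/16$. There is a randomisation of $(Y,T)$, depending only on $\eta,\epsilon,\delta$, which returns a dimension $\hat p$, a linear map $\hat A\colon V_{\hat p}\to\R^{\hat p}$ and $X\in\R^{\hat p}$ with the following properties. Let $\delta\le\delta_0(\eta,\rho,L)$, $\epsilon>0$, $K\in\cK$ and $f\in\ell^2$. Then there is a random $f^\flat\in V_{\hat p}$ such that
\[
\TV\big((\hat A,f^\flat,X),(\hat A,f^\flat,\hat Af^\flat+\xi)\big)\le Ce^{-p_\delta/2},
\]
where $\xi$ is standard normal given $(\hat A,f^\flat)$. With probability at least $1-Ce^{-p_\delta/2}$ we have $\hat p\ge p_\delta$ and
\begin{gather}
(1-11\eta)\|Kh\|\le\sigma(f^\flat)\|\hat Ah\|\le\|Kh\|\qquad\text{for all }h\in V_{\hat p},\label{eq:info}\\
\|f^\flat-f\|\le C\|f-P_{p_\delta}f\|,\qquad\|K(f^\flat-f)\|\le Ct_{p_\delta}\|f-P_{p_\delta}f\|.\label{eq:alias}
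\end{gather}
The constant $C$ depends only on $L$.
\end{prop}

\begin{rem}
Theorem~\ref{thm:equiv} differs from asymptotic equivalence in the strict sense of Le Cam in two respects. It allows a factor $1+o(1)$ in the noise level, and it concerns decisions about $f$ in the worst case over $K$. For smaller classes, such as the sparse operators in \cite{HR}, the effective noise can be lower. Non-linear parametrisations of the operator, which are admitted in \cite{Trabs}, are not treated here.
\end{rem}

\section{Posterior distributions and the exact minimax risk}\label{sec:appl}

Let $\Pi(\cdot|x)$ be the posterior distribution in the model $Af+\lambda_+\sigma_rZ$ for any prior, including hierarchical and empirical Bayes constructions. We evaluate it at the randomised data $X$ from Theorem~\ref{thm:equiv}(i). Every event concerning $f$ and $\Pi(\cdot|X)$ then has the same probability as for the known operator, up to an error $o(1)$ which is uniform in $f$, $K$, the prior and the event. Note that we condition on $X$. We make no claim about the joint posterior of $(f,K)$ given $(Y,T)$.

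For example, take $\rho_k=k^{-t}$, $A=D/L$, $r=R$ and $\epsilon,\delta\to0$. Then $X$ asymptotically follows the diagonal sequence model of \cite{KVZ,KSVZ,SVZ}, although $K$ is neither known nor diagonal. On $H^s(R)$ with $s>1/2$, the adaptive contraction rates of \cite{KSVZ} thus hold uniformly over $\cK_A$. So does the coverage of polished tail sequences by the inflated empirical Bayes credible balls of \cite[Theorem 3.6]{SVZ}.

Part (ii) shows that no other use of $(Y,T)$ is better in the worst case.

\begin{cor}\label{cor:risk}
Under the assumptions of both parts of Theorem~\ref{thm:equiv}, fix $0<r_-\le r_+$. Consider a set $F\subseteq\{f\in H^s(R):r_-\le\|f\|\le r_+\}$ and a decision problem with loss $\ell(f,\cdot)\in[0,1]$, both of which may depend on $\epsilon$ and $\delta$. Let $\mathcal R_A(\sigma)$ be the minimax risk over $F$ of randomised decision rules based on $Af+\sigma Z$. Then
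\[
\mathcal R_A(\lambda_-\sigma_{r_-})-o(1)\le\inf_{\hat d}\sup_{f\in F}\sup_{K\in\cK_A}\E_{f,K}\,\ell\big(f,\hat d(Y,T)\big)\le\mathcal R_A(\lambda_+\sigma_{r_+})+o(1).
\]
The same holds if the supremum over $f$ is everywhere replaced by the integral against a prior on $F$.
\end{cor}

The data-driven operator yields a Bernstein--von Mises theorem for linear functionals. We only need the source condition $\psi\in\operatorname{ran}K^*$, as for a known operator.

\begin{cor}\label{cor:bvm}
Let $K\in\cK$ and $0\neq f\in H^s(R)$ with $s>1/2$. Let $\psi=K^*g$ for some $g\neq0$ in the closure of the range of $K$. Apply Proposition~\ref{prop:adaptive} with $\eta\to0$ sufficiently slowly as $\delta\to0$, and use the flat prior on $V_{\hat p}$ in the linear model with operator $\hat A$. The posterior of $\langle\psi,f\rangle$ is a normal distribution $\cN(\hat m,\hat s^2)$ with
\[
\frac{\hat m-\langle\psi,f\rangle}{\hat s}\xrightarrow{d}\cN(0,1),\qquad\frac{\hat s^2}{(\epsilon^2+\delta^2\|f\|^2)\|g\|^2}\xrightarrow{\P}1 .
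\]
In particular, its equal-tailed credible intervals have asymptotically exact coverage.
\end{cor}

For quadratic loss the approximation error in Proposition~\ref{prop:adaptive} is negligible for every $s>0$. Let $\rho_k=k^{-t}$ and $\gamma=2s/(2s+2t+1)$. By Pinsker's theorem \cite{Pinsker}, see also \cite{CT}, the minimax quadratic risk over $H^s(R)$ in the model $Df+\sigma Z$ is
\begin{equation}\label{eq:pinsker}
(1+o(1))P_{s,t}R^{2-2\gamma}\sigma^{2\gamma},\qquad P_{s,t}=\frac{(2s+2t+1)^{1-\gamma}}{2t+1}\Big(\frac s{s+2t+1}\Big)^{\gamma},
\end{equation}
as $\sigma/R\to0$.

\begin{thm}\label{thm:pinsker}
Let $\rho_k=k^{-t}$, $s,t,R>0$ and $L>1$. As $\epsilon,\delta\to0$ in any way,
\[
\inf_{\hat f}\sup_{f\in H^s(R)}\sup_{K\in\cK_D}\E_{f,K}\|\hat f-f\|^2=(1+o(1))P_{s,t}\max_{0\le u\le R^2}(R^2-u)^{1-\gamma}(\epsilon^2+\delta^2u)^\gamma .
\]
The maximum equals $R^{2-2\gamma}\epsilon^{2\gamma}$ if $2s\,\delta^2R^2\le(2t+1)\epsilon^2$, and $\gamma^\gamma(1-\gamma)^{1-\gamma}\delta^{2\gamma}(R^2+\epsilon^2/\delta^2)$ otherwise.
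\end{thm}

The least favourable functions spend the energy $u$ at the lowest frequency in order to amplify the operator noise. For small $\delta/\epsilon$ this does not pay off, and the risk is that of the known operator $D$.

\section{Proofs}\label{sec:proofs}

We use four standard facts about Gaussian measures.
\begin{enumerate}
\item[(F1)] Let $V=m+\zeta$, where $\zeta$ is centred Gaussian with known law, and let $\zeta'$ be an independent copy of $\zeta$. Then $V+\sqrt{(1-\eta)/\eta}\,\zeta'$ and $V-\sqrt{\eta/(1-\eta)}\,\zeta'$ are independent observations of $m$, with the covariance divided by $\eta$ and by $1-\eta$. We say that $V$ is \emph{split with weights} $\eta$ and $1-\eta$. Splitting can be iterated.
\item[(F2)] If $\|Ah\|\le\|Bh\|$ for all $h$, then $A=QB$ for a contraction $Q$. Hence $Q(Bf+Z)+(I-QQ^*)^{1/2}Z'$, with independent white noise $Z'$, has the law of $Af+Z$.
\item[(F3)] By Pinsker's inequality, $\TV(\cN(m,S),\cN(m',S'))\lesssim\|S^{-1/2}(m-m')\|+\|S^{-1/2}S'S^{-1/2}-I\|_\HS$. The bound for the means also applies to shifts of white noise.
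\item[(F4)] If $G$ has at most $n$ rows and at most $n$ columns, then $\E\|G\|\le2\sqrt n$ and $\P(\|G\|>3\sqrt n)\le e^{-n/2}$, cf.\ \cite{DS}. If $v(N)\le\tau$, we can add an independent centred Gaussian matrix to $N$ so that the sum has the law of $\tau G$. By Anderson's inequality both bounds then hold for $N/\tau$.
\end{enumerate}
The definition of $v$ also gives $v(B_1NB_2)\le\|B_1\|v(N)\|B_2\|$ and $\Var\langle y,Nx\rangle\le v(N)^2\|x\|^2\|y\|^2$.

A \emph{query scheme} starts from a random input. In step $l=1,\dots,m$ it chooses $w_l\in\R^p$ as a measurable function of the input and the earlier answers, and it receives the answer $E_lw_l+\xi_l$. Here $E_l\in\{E,E^\top\}$ is prescribed in advance, and the $\xi_l$ are independent of each other and of the input. We denote by $[w_l]$ the matrix with columns $w_l$. The next lemma is a matrix version of a simulation argument from differential privacy, cf.\ \cite{ST,XWZK}. It is important for us that it involves the operator norm of $[w_l]$, and not the sum of the squared lengths of the queries.

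\begin{lem}\label{lem:query}
Let $\hat E=E+\tau G$ be independent of the input. A randomisation of $\hat E$ and the input, not depending on $E$, reproduces the joint law of the input and the answers up to a total variation error of $\P(2\tau^2\|[w_l]\|^2>1)$. This probability is computed in the exact scheme.
\end{lem}

\begin{proof}
For $J\ge0$ let $Q_{E,J}$ be the law of $EJ+GJ^{1/2}$. Let $S\sim Q_{E,J}$ and $ww^\top\le J$. With the pseudo-inverse $J^+$, the vector $u=J^+w$ satisfies $Ju=w$ and $\langle u,w\rangle\le1$. Put
\[
y=Su+(1-\langle u,w\rangle)^{1/2}\xi,\qquad S'=S-yw^\top .
\]
Then $y\sim\cN(Ew,I)$. Different rows are independent, and the covariance of the $i$-th row of $S$ with $y_i$ is $Ju=w$. Hence $S'$ is independent of $y$ and has the law $Q_{E,J-ww^\top}$.

Splitting $\hat E$ with equal weights gives two independent states with laws $Q_{E,J}$ and $Q_{E^\top,J}$, where $J=(2\tau^2)^{-1}I$. We answer each query by the above rule from the appropriate state, and replace $(S,J)$ by $(S',J-ww^\top)$. We stop if $ww^\top\le J$ fails. By induction, given the input and the past answers, the two states are independent and have the laws $Q$ belonging to their current matrices $J$. Thus the simulated and the exact scheme have the same law until the stopping occurs. It does not occur if $\sum_lw_lw_l^\top\le(2\tau^2)^{-1}I$.
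\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We construct $X$ in a query scheme with input $(U,\xi,\xi')$, and then apply Lemma~\ref{lem:query}. All standard normal vectors below are independent. Put $M=I+E$, $H=E/a^2$ and $B=\sqrt{1-a^2}\,H$, so that $\|B\|\le\|H\|\le1/4$.

\emph{Step 1: Generating the missing covariance.} The query $\xi'/a^2$ gives us
\[
z':=\xi'+H\xi'+\xi'',\qquad\Cov(z')=2I+H+H^\top+HH^\top .
\]
Next consider the power series $\varphi(x)=1-\sqrt{1-x}=\sum_{k\ge1}\varphi_kx^k$. Its coefficients are positive and decreasing, with $\varphi_1=1/2$ and $\varphi_k\simeq k^{-3/2}$. From $(1-\varphi(x))^2=1-x$ we get
\begin{equation}\label{eq:identity}
(2-\varphi(x))^2+1+2\varphi(x)=5-x .
\end{equation}
Define $\alpha_0=2$, $\alpha_{2j}=-\varphi_j$ and $\alpha_{2j-1}=0$ for $j\ge1$. Define $\beta_0=1$ and $\beta_k=\sqrt{2\varphi_k}$ for $k\ge1$. Then $(\beta_k)$ is non-increasing and
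\begin{equation}\label{eq:summable}
\sum_{k\ge0}\frac{\alpha_k^2}{\beta_k^2}=4+\sum_{j\ge1}\frac{\varphi_j^2}{2\varphi_{2j}}<\infty .
\end{equation}
Let $B_k=B$ for even $k$ and $B_k=B^\top$ for odd $k$. Starting from $z_n=0$, compute
\[
z_k=\alpha_k\xi+B_kz_{k+1}+\beta_k\xi_k,\qquad k=n-1,\dots,0 .
\]
The sum of the last two terms is $\beta_k$ times the answer to the query $\sqrt{1-a^2}\,z_{k+1}/(a^2\beta_k)$. The vector $z_0$ consists of the first $n$ terms of the series
\[
z^*:=\sum_{k\ge0}B_0\cdots B_{k-1}(\alpha_k\xi+\beta_k\xi_k),
\]
so $\E\|z^*-z_0\|^2\lesssim p\,16^{-n}$. We have $B_0\cdots B_{2j-1}=(BB^\top)^j$, and the product of $B_0\cdots B_{k-1}$ with its transpose is $(BB^\top)^k$. Therefore \eqref{eq:identity} yields
\[
\Cov(z^*)=\big(2I-\varphi(BB^\top)\big)^2+I+2\varphi(BB^\top)=5I-(1-a^2)HH^\top .
\]
Since $z'$ and $z^*$ are independent,
\begin{equation}\label{eq:missing}
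\Cov\big(a(z'+z^*)\big)=7a^2I+E+E^\top+EE^\top=MM^\top-(1-7a^2)I .
\end{equation}

\emph{Step 2: Inversion.} Let $b_k=\sqrt3\,a\,2^{-k-1}$, so that $\sum_{k\ge0}b_k^2=a^2$. Using the queries $x_k/b_k$, compute
\[
x_0=U+a(z'+z_0),\qquad x_{k+1}=-(Ex_k+b_k\tilde\xi_k)\quad(0\le k<n),\qquad X=\sum_{k=0}^nx_k .
\]
Summing the recursion gives $MX=x_0-\sum_{k<n}b_k\tilde\xi_k+Ex_n$. We compare $X$ with
\[
X^*:=M^{-1}\Big(U+a(z'+z^*)-\sum_{k\ge0}b_k\tilde\xi_k\Big).
\]
By \eqref{eq:missing} the bracket has mean $Mg$ and covariance $MM^\top$. Hence $X^*\sim\cN(g,I)$ exactly. The difference $\Delta=X-X^*$ satisfies
\[
M\Delta=a(z_0-z^*)+\sum_{k\ge n}b_k\tilde\xi_k+Ex_n .
\]
We have $\E\|x_0\|^2\lesssim n/a^2$, and the recursion gives $\E\|x_n\|^2\lesssim4^{-n}n/a^2$. Thus $\E\|\Delta\|^2\lesssim n4^{-n}$. The vector $X$ is Gaussian. As $\Cov(X^*)=I$, Bessel's inequality gives $\|\Cov(\Delta,X^*)\|_\HS^2\le\E\|\Delta\|^2$, and consequently
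\[
\|\E X-g\|+\|\Cov(X)-I\|_\HS\le3(\E\|\Delta\|^2)^{1/2}+\E\|\Delta\|^2 .
\]
By (F3) we conclude $\TV(X,\cN(g,I))\lesssim\sqrt n\,2^{-n}\lesssim e^{-n/2}$.

\emph{Step 3: Size of the queries.} By (F4), with probability at least $1-6e^{-n/2}$ the vectors $\xi,\xi',\xi'',U-Mg$ and the matrices $[\xi_k]_{k<n}$, $[\tilde\xi_k]_{k<n}$ all have norm at most $3\sqrt n$. We work on this event. The columns of $\mathbf z=[z_k/\beta_k]_{k<n}$ satisfy
\[
\frac{z_k}{\beta_k}=\frac{\alpha_k}{\beta_k}\xi+\xi_k+\frac{\beta_{k+1}}{\beta_k}B_k\frac{z_{k+1}}{\beta_{k+1}} .
\]
Treating even and odd $k$ separately in the last term, and using \eqref{eq:summable}, we obtain
\[
\|\mathbf z\|\le C\|\xi\|+\|[\xi_k]\|+2\|B\|\|\mathbf z\| .
\]
Hence $\|\mathbf z\|\lesssim\sqrt n$, and so $\|x_0\|\lesssim\sqrt n/a$. Similarly, $\mathbf x=[x_k/b_k]_{k<n}$ satisfies
\[
\|\mathbf x\|\le\|x_0\|/b_0+2\|E\|\|\mathbf x\|+2\|[\tilde\xi_k]\|,
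\]
which gives $\|\mathbf x\|\lesssim\sqrt n/a^2$. The matrix of all queries thus has norm at most
\[
a^{-2}\|\xi'\|+a^{-2}\|\mathbf z\|+\|\mathbf x\|\lesssim\sqrt n/a^2 .
\]
For a sufficiently small universal $c_1$, the error in Lemma~\ref{lem:query} is therefore at most $6e^{-n/2}$.\qed

\subsection{Proof of Theorem~\ref{thm:reduction}}

Split $(Y,T)$ into $(Y_i,T_i)$, $i=1,2,3$, with weights $\eta,1-2\eta,\eta$. With $\lambda=\sqrt{(1-2\eta)(1-8\eta)}$ define
\begin{gather*}
\tilde f=T_1^{-1}Y_1,\qquad\hat A=\lambda\Sigma_{\tilde f}^{-1/2}T_1,\\
U=\lambda\Sigma_{\tilde f}^{-1/2}(Y_2-T_2\tilde f),\qquad\hat E=\lambda\Sigma_{\tilde f}^{-1/2}T_3\hat A^{-1}-I .
\end{gather*}
Here and later, an arbitrary fixed value is returned if a step of a randomisation cannot be carried out.

Write $\Sigma=\Sigma_f$, $A=A_{f,K}$, $\nu=\nu(f,K)$ and $N_1=\Sigma^{-1/2}(T_1-K)A^{-1}$. By (F4) and \eqref{eq:cond}, the event
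\[
\Omega=\big\{\|N_1\|\le3c\eta,\ \|\Sigma^{-1/2}(Y_1-T_1f)\|\le3\sqrt{n/\eta}\big\}
\]
has probability at least $1-2e^{-n/2}$. We condition on a value of $(Y_1,T_1)$ in $\Omega$ and take $c$ small. Since $\Sigma^{-1/2}T_1=(I+N_1)A$,
\[
\|A(\tilde f-f)\|=\|(I+N_1)^{-1}\Sigma^{-1/2}(Y_1-T_1f)\|\le4\sqrt{n/\eta}.
\]
For a unit vector $y$ and fixed $h$, the standard deviation of $\langle y,\Sigma^{-1/2}(\epsilon Z-\Xi h)\rangle$ is $\|\Sigma_h^{1/2}\Sigma^{-1/2}y\|$. It equals one for $h=f$. The triangle inequality in $L^2(\P)$ therefore gives
\[
\big|\|\Sigma_{\tilde f}^{1/2}\Sigma^{-1/2}y\|-1\big|\le\nu\|A(\tilde f-f)\|\le4c\eta .
\]
So the singular values of $V=\Sigma_{\tilde f}^{-1/2}\Sigma^{1/2}$ are $1+O(c\eta)$, and those of $V(I+N_1)$ lie in $[1-\eta,1+\eta]$. Since $\hat A=\lambda V(I+N_1)A$ and $1-8\eta\le\lambda\le1-2\eta$, the second assertion of the theorem follows.

Now put $g=\hat A(f-\tilde f)$ and $E=\lambda\Sigma_{\tilde f}^{-1/2}K\hat A^{-1}-I$. Then
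\[
g=-\lambda V\Sigma^{-1/2}(Y_1-T_1f),\qquad E=V\big((I+N_1)^{-1}-I\big)V^{-1},
\]
so $\|g\|\le4\sqrt{n/\eta}$ and $\|E\|\le\eta/4$. Conditionally, $U$ and $\hat E$ are independent and $U\sim\cN((I+E)g,(1-8\eta)I)$. The noise $\hat E-E$ has the law of $\eta^{-1/2}\lambda\Sigma_{\tilde f}^{-1/2}\Xi\hat A^{-1}$, which is known to the statistician, and
\[
v(\hat E-E)\le\eta^{-1/2}\|V\|\,\nu\,\|(I+N_1)^{-1}V^{-1}\|\le2c\eta/\sqrt n .
\]
If $2c\le c_1$, we can by (F4) add noise to $\hat E$ to obtain $E+\tau G$ with $\tau=c_1\eta/\sqrt n$. Proposition~\ref{prop:key} with $a=\sqrt\eta$ yields a vector whose conditional law is within $Ce^{-n/2}$ of $\cN(g,I)$. Adding $\hat A\tilde f$ to it gives the required $X$.\qed

\subsection{Proof of Theorem~\ref{thm:converse}}

We may assume $\nu\sqrt p\le\eta^{3/2}$. Replace $Y$, $T$, $K$ and $f$ by $\Sigma^{-1/2}Y$, $\Sigma^{-1/2}TA^{-1}$, $\Sigma^{-1/2}KA^{-1}$ and $g=Af$. Then $K_0$ becomes $I$ and the operator noise becomes a matrix $N$ with $v(N)=\nu$. The condition on $f$ reads $\epsilon^2\Sigma^{-1}+\Cov(Ng)\ge I$.

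Put $w=1/(1+\eta)$ and $\bar K=I+w(T-I)$. Under the mixture, $K-\bar K$ is uncorrelated with $T$, hence independent of it, and has the law of $\sqrt w\,N$. Thus the law of $T$ does not depend on $g$, and
\begin{equation}\label{eq:mixture}
Y\,|\,T\sim\cN(\bar Kg,\Gamma_g),\qquad\Gamma_g:=\epsilon^2\Sigma^{-1}+w\Cov(Ng)\ge wI .
\end{equation}
Moreover, $\bar K-I$ has the law of $\sqrt{w/\eta}\,N$, so $\E\|\bar K-I\|\le2\nu\sqrt{p/\eta}$.

Split $X/(1+3\eta)$ with weights $\eta$ and $1-\eta$ into $X_i=g+b_i\xi_i$, $i=1,2$. Here $b_1^2\le1/\eta$ and $b_2^{-2}=(1-\eta)(1+3\eta)^2$. We estimate $\Gamma_g$ by $\hat\Gamma=\Gamma_{X_1}-wb_1^2\E[NN^\top]$. Taking covariances with respect to $N$ only, we have
\[
\hat\Gamma-\Gamma_g=wb_1(C_1+C_1^\top)+wb_1^2C_2,\qquad C_1=\Cov(Ng,N\xi_1),\quad C_2=\Cov(N\xi_1)-\E[NN^\top].
\]
The coordinates of $\zeta=\sqrt w\,\Gamma_g^{-1/2}Ng$ have variance at most one. By the Cauchy--Schwarz inequality $\|\E[\zeta_iN]\|_\HS\le\nu$, and hence
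\[
w\,\E\|\Gamma_g^{-1/2}C_1\|_\HS^2=\sum_i\|\E[\zeta_iN]\|_\HS^2\le p\nu^2 .
\]
The entries of $C_2$ are centred quadratic forms in $\xi_1$. The covariance operator of $N$ acts on a space of dimension $p^2$ and has norm $\nu^2$, so
\[
\E\|C_2\|_\HS^2\le2\sum_{i,j,k,l}\Cov(N_{ik},N_{jl})^2\le2p^2\nu^4 .
\]
It follows that $\Delta:=\|\Gamma_g^{-1/2}\hat\Gamma\Gamma_g^{-1/2}-I\|_\HS$ satisfies $\E\Delta\lesssim\nu\sqrt{p/\eta}$.

Draw $T'$ independently from the law of $T$, compute $\bar K$ from it, and set
\[
Y'=\bar KX_2+(\hat\Gamma-b_2^2\bar K\bar K^\top)^{1/2}\xi_3 .
\]
The square root exists if $\Delta\le\eta$ and $\|\bar K-I\|\le\eta$, because $(1-\eta)^2(1+3\eta)^2\ge(1+\eta)^3$ for $\eta\le1/16$. By Markov's inequality these conditions fail with probability $\lesssim\nu\sqrt p\,\eta^{-3/2}$. If they hold, then $Y'\sim\cN(\bar Kg,\hat\Gamma)$ given $(T',X_1)$. By (F3) this law is within $C\Delta$ of \eqref{eq:mixture}. Integrating over $(T',X_1)$ completes the proof.\qed

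\subsection{Proof of Proposition~\ref{prop:adaptive}}

Split $(Y,T)$ into $(Y_0,T_0)$ and $(Y_1,T_1)$ with weights $\eta$ and $1-\eta$. Let $n_k=k\lceil\log(k+1)\rceil$ and $\tilde K_k=P_{n_k}T_0|_{V_k}$. Similarly to the rule suggested in \cite[Section 6.1]{HR}, let $\hat p$ be the largest $k$ for which the smallest singular value $s_k$ of $\tilde K_k$ is at least $t_k$.

We have $\|(I-P_n)K\|=\|K^*(I-P_n)\|\le L\rho_n$. By (F4) and a union bound, with probability at least $1-Ce^{-p_\delta/2}$,
\begin{equation}\label{eq:pilot}
\|\tilde K_k-K|_{V_k}\|\le L\rho_{n_k}+3\delta\sqrt{n_k/\eta}=o(\rho_k+t_k)\qquad\text{for all }k\ge p_\delta .
\end{equation}
The last bound is uniform in $k\ge p_\delta$ as $\delta\to0$, since $n_k/k\to\infty$ and $\sup_k\rho_{2k}/\rho_k<1$. We condition on a value of $T_0$ for which \eqref{eq:pilot} holds.

The smallest singular value of $K|_{V_k}$ lies in $[\rho_k/L,L\rho_k]$. For small $\delta$ we thus have $s_{p_\delta}\ge t_{p_\delta}$. Likewise, $s_k\ge t_k$ with $k\ge p_\delta$ implies $t_k\le2L\rho_k$. Therefore $p_\delta\le\hat p<\infty$ and $t_{\hat p}\le2L\rho_{\hat p}$. Inserting this into \eqref{eq:pilot} gives $\|(\tilde K_{\hat p}-K)h\|\le\eta\|Kh\|$ on $V_{\hat p}$.

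Let $O$ be an isometry from $\R^{\hat p}$ onto the range of $\tilde K_{\hat p}$, and put $K'=O^*K|_{V_{\hat p}}$. Then
\[
(1-\eta)\|Kh\|\le\|K'h\|\le\|Kh\|\qquad\text{for }h\in V_{\hat p}.
\]
Define $f^\flat=(K')^{-1}O^*Kf$. From $K'(f^\flat-P_{\hat p}f)=O^*K(f-P_{\hat p}f)$ we get
\[
L^{-1}\rho_{\hat p}\|f^\flat-P_{\hat p}f\|\le\|K(f^\flat-P_{\hat p}f)\|\le2\|K(f-P_{\hat p}f)\|\le2L\rho_{\hat p+1}\|f-P_{\hat p}f\| .
\]
Since $\rho_{\hat p+1}\le\rho_{p_\delta+1}<2Lt_{p_\delta+1}\lesssim t_{p_\delta}$, this proves \eqref{eq:alias}.

The pair $(O^*Y_1,O^*T_1|_{V_{\hat p}})$ follows the finite dimensional Model C with parameter $(f^\flat,K')$, both noise levels being divided by $\sqrt{1-\eta}$. In this model
\[
\nu\sqrt{n_{\hat p}}\lesssim\delta\sqrt{n_{\hat p}}/t_{\hat p}\lesssim(\log p_\delta)^{-3/2}.
\]
For small $\delta$, Theorem~\ref{thm:reduction} therefore applies with $n=n_{\hat p}\ge p_\delta$. It gives the total variation bound. It also gives \eqref{eq:info}, because $(1-9\eta)(1-\eta)^{3/2}\ge1-11\eta$.\qed

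\subsection{Proof of Theorem~\ref{thm:equiv}}

Write $p=p_\delta$. For $f\in H^s(R)$ we have $\|f-P_pf\|\le Rp^{-s}$, and $s>1/2$ implies
\begin{equation}\label{eq:tail}
t_p\|f-P_pf\|\le R\,\delta\,p^{1/2-s}\log^2(p+1)=o(\delta).
\end{equation}

\emph{Part (i).} Apply Proposition~\ref{prop:adaptive} with $\eta$ so small that $(1-11\eta)\lambda_+>1$. By \eqref{eq:alias} we have $\sigma(f^\flat)\le(1+o(1))\sigma_r$. Hence \eqref{eq:info} gives $\|Ah\|\le\|Kh\|\le\lambda_+\sigma_r\|\hat Ah\|$ on $V_{\hat p}$. Using (F2), we turn $\hat Af^\flat+\xi$ into $Af^\flat+\lambda_+\sigma_rZ$. Finally, $\|A(f^\flat-f)\|\le\|K(f^\flat-f)\|=o(\sigma_r)$ by \eqref{eq:alias} and \eqref{eq:tail}, so (F3) completes the proof of (i).

\emph{Part (ii), Step 1: Signals in $V_p$.} Choose $\eta\le1/16$ with $(1+\eta)L_0<L$ and $\lambda:=(1+\eta)^{-1}(1+3\eta)^{-1}>\lambda_-$. Let $A'=(1+\eta)A$, let $O$ be an isometry from $\R^p$ onto $AV_p$, and set
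\[
K_0=O^*A'|_{V_p},\qquad K^\circ=A'+\eta^{-1/2}\delta\,OGP_p .
\]
We have $\|K_0^{-1}\|\le L/\rho_p$ and $\delta\sqrt p/\rho_p\to0$. Let $\sigma>0$, and let $f\in V_p$ satisfy $\sigma(f)\ge\sigma$. We apply Theorem~\ref{thm:converse} with $\Sigma=\sigma^2I$ to $O^*(Af+\lambda\sigma Z)/(\lambda\sigma)$. This generates $(O^*Y,O^*T|_{V_p})$ under the random operator $K^\circ$, up to an error $o(1)$ which is uniform in $f$, $\sigma$ and $\epsilon$. The remaining coordinates of $Y$ are pure noise, and those of $T$ are coordinates of $A'$ plus noise. They are independent of the rest and can be simulated.

From $K_0^*O^*=P_pA'^*$ we get $\|O^*h\|\lesssim\|Dh\|/\rho_p$. Also $\|P_ph\|\le\|Dh\|/\rho_p$. On the event $\|G\|\le3\sqrt p$, the operator $K=K^\circ$ therefore satisfies
\begin{equation}\label{eq:close}
\|(K-A')h\|+\|(K-A')^*h\|\le o(1)\|Dh\|\qquad\text{for all }h\in\ell^2 .
\end{equation}
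By the assumptions on $A$ and $\eta$, \eqref{eq:close} implies $K\in\cK_A$ for small $\delta$. Conditioning on this event changes the mixture by at most $e^{-p/2}$. This step has not used any regularity of $f$.

\emph{Step 2: General signals.} Let $f\in H^s(R)$ with $\|f\|\ge r$, and put $f^p=P_pf$. Since $\rho_{p+1}\lesssim t_p$, \eqref{eq:tail} gives $\|A(f-f^p)\|=o(\delta)$. We may thus replace the observation by $Af^p+\lambda_-\sigma_rZ$. For small $\delta$ we have $\sigma(f^p)\ge\sigma:=\lambda_-\sigma_r/\lambda$. So Step 1 generates $(Y,T)$ under $(f^p,K^\circ)$.

As in the lower bounds of \cite{EK,HR}, we compensate the change in the signal by a change in the operator. Let
\[
K=K^\circ+\Delta,\qquad\Delta h=-\frac{\langle f^p,h\rangle}{\|f^p\|^2}A'(f-f^p).
\]
Then $Kf=K^\circ f^p$ and $\|\Delta\|_\HS=o(\delta)$, so $\TV(\P_{f,K},\P_{f^p,K^\circ})=o(1)$. Moreover, $\|\Delta h\|\le o(\delta/\rho_p)\|Dh\|$ and $\|\Delta^*h\|\lesssim p^{-s}\|Dh\|$. Hence $K$ also satisfies \eqref{eq:close}. We take for $\mu_f$ the law of $K$ given $\|G\|\le3\sqrt p$.\qed

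\subsection{Proof of Theorem~\ref{thm:fail}}

Let $k$ be the integer part of $(\sqrt{R^2-r^2}/\sigma_r)^{1/(s+t)}$, and put $\theta=\sigma_rk^t\simeq k^{-s}$ and $q=\sqrt{r^2-\theta^2}$. The signals $f_\pm=qe_1\pm\theta e_k$ belong to $H^s(R)$ and have norm $r$. With the standard normal distribution function $\Phi$,
\begin{equation}\label{eq:known}
\TV(Df_++\lambda_+\sigma_rZ,\;Df_-+\lambda_+\sigma_rZ)=2\Phi(1/\lambda_+)-1 .
\end{equation}

We now hide the direction of $Ke_k$. Let $Q=P_{2k-1}-P_{k-1}$ and $u\sim\cN(0,Q/k)$. Define $K_u$ by $K_ue_j=\rho_je_j$ for $j<k$, $K_ue_k=\rho_ku$, and $K_ue_j=\rho_je_{j+k}$ for $j>k$. Let
\[
K_\pm h=\kappa\big(K_uh\mp\omega\,h_1u\big),\qquad\omega=\sigma_r\delta^2q/\sigma_q^2\lesssim\delta .
\]
We have $\|u\|\to1$ in probability and $\omega k^t\to0$. So, with probability tending to one and uniformly in $h$,
\[
\|K_\pm h\|=\kappa(1+o(1))\|Dh\|,\qquad\|K_\pm^*h\|\le\kappa(2^t+o(1))\|Dh\| .
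\]
If $\kappa\downarrow1$ slowly enough, then $K_\pm\in\cK_D$ with probability tending to one.

Under $(f_\pm,K_\pm)$, only $QY$, $QTe_1$ and $QTe_k$ depend on the sign or on $u$. The statistic $Q(\delta^2qY+\epsilon^2Te_1)$ is pure noise and is independent of $Q(Y-qTe_1)$. It thus suffices to consider
\[
\frac{Q(Y-qTe_1)}{\sigma_q}=\pm au+\xi_1,\qquad\frac{QTe_k}\delta=b\sqrt k\,u+\xi_2,
\]
where $a=\kappa\sigma_r/\sigma_q\to1$ and $b=\kappa\rho_k/(\delta\sqrt k)\simeq k^{s-1/2}$. Given the second vector, $u$ is Gaussian with a mean $m$ satisfying $\E\|m\|^2=b^2/(1+b^2)$. The first vector is then Gaussian with mean $\pm am$, and its covariance is at least the identity and does not depend on the sign. By Jensen's inequality, the total variation distance of the two mixtures is at most
\[
\E\big[2\Phi(a\|m\|)-1\big]\le2\Phi\big(ab/\sqrt{1+b^2}\big)-1 .
\]
For $s<1/2$ this tends to zero. For $s=1/2$ its upper limit is smaller than $2\Phi(1)-1$. A randomisation cannot increase the total variation distance, so Theorem~\ref{thm:equiv}(i) would contradict \eqref{eq:known}.\qed

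\subsection{Proofs of Corollaries~\ref{cor:risk} and \ref{cor:bvm}}

For Corollary~\ref{cor:risk}, compose a decision rule with the randomisations from Theorem~\ref{thm:equiv}. For each $f$, the risk changes by at most the total variation error. For the lower bound, note also that the integral against $\mu_f$ is at most the supremum over $\cK_A$.

In Corollary~\ref{cor:bvm} we have $\hat m=\langle\psi,\hat A^{-1}X\rangle$ and $\hat s=\sup_{0\neq h\in V_{\hat p}}\langle g,Kh\rangle/\|\hat Ah\|$. The union of the spaces $KV_k$ is dense in the range of $K$. Hence \eqref{eq:info} and \eqref{eq:alias} give $\hat s/(\sigma(f)\|g\|)\to1$ in probability. The variable $(\hat m-\langle\psi,f^\flat\rangle)/\hat s$ is asymptotically standard normal by Proposition~\ref{prop:adaptive}. Finally, by \eqref{eq:tail}, $|\langle\psi,f^\flat-f\rangle|\le\|g\|\|K(f^\flat-f)\|=o(\sigma(f))$ with probability tending to one.\qed

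\subsection{Proof of Theorem~\ref{thm:pinsker}}

Write $\Psi(u)=P_{s,t}(R^2-u)^{1-\gamma}(\epsilon^2+\delta^2u)^\gamma$. Differentiation shows that $\Psi$ is maximal at $u^*=(\gamma R^2-(1-\gamma)\epsilon^2/\delta^2)_+$. This gives the explicit formulas in the theorem.

\emph{Step 1: Upper bound.} Put
\[
\psi(N,u)=(R^2-u)N^{-2s}+(\epsilon^2+\delta^2u)N^{2t+1}\int_0^1(1-x^s)^2x^{2t}\,\mathrm dx .
\]
A direct calculation gives $\inf_{N>0}\psi(N,u)=\Psi(u)$. The function $\psi$ is convex in $\log N$ and affine in $u\in[0,R^2]$. By the minimax theorem there is a single $N$ with $\max_u\psi(N,u)=\Psi(u^*)$. Since $\max_u\psi(N,u)\simeq N^{-2s}+(\epsilon\vee\delta)^2N^{2t+1}$, it satisfies $N\simeq(\epsilon\vee\delta)^{-2/(2s+2t+1)}$, and $\Psi(u^*)\simeq N^{-2s}$. As $p_\delta=\delta^{-2/(2t+1)+o(1)}$, we have $N=o(p_\delta)$.

Let $\Lambda$ be diagonal, with entries $\Lambda_k=1$ for $k\le\sqrt N$ and $\Lambda_k=(1-(k/N)^s)_+$ otherwise. With $(\hat A,X)$ from Proposition~\ref{prop:adaptive}, let $\hat f$ be the projection of $\Lambda\hat A^{-1}X$ onto the $\ell^2$-ball of radius $R$. The loss is bounded, so all exceptional events contribute $O(e^{-p_\delta/2})=o(N^{-2s})$. By \eqref{eq:info}, \eqref{eq:alias} and $K\in\cK_D$, the remaining risk is at most
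\[
\big(\|\Lambda f-f\|+Cp_\delta^{-s}\big)^2+\frac{\sigma(f)^2+o(\delta^2)}{(1-11\eta)^2}\sum_k\Lambda_k^2k^{2t}.
\]
With $u=\|f\|^2$ we have
\[
\|\Lambda f-f\|^2\le N^{-2s}\sum_{k>\sqrt N}k^{2s}f_k^2\le N^{-2s}\big(R^2-u+R^2N^{-s}\big).
\]
The risk is therefore at most $(1-11\eta)^{-2}\psi(N,u)+o(N^{-2s})$, uniformly in $f$ and $K$. Since $\eta$ is arbitrary, the upper bound follows. Averaging $\hat f$ over the auxiliary randomness does not increase its risk.

\emph{Step 2: Lower bound.} Fix a small $\vartheta>0$ and $\lambda_-\in(0,1)$. Put $u=u^*\vee\vartheta\le\gamma R^2$, so that $\Psi(u)\ge(1-\vartheta/R^2)\Psi(u^*)$. Let $\sigma^2=\epsilon^2+\delta^2u$ and, in this step, $N=\sigma^{-2/(2s+2t+1)}$. Consider the closed convex set
\[
F=\big\{\sqrt u\,e_1+h:\ h\in H^s\big(\sqrt{R^2-u}\big),\ h_k=0\text{ unless }\vartheta N\le k\le N/\vartheta\big\}.
\]
For small noise levels, $F\subseteq H^s(R)\cap V_{p_\delta}$ and $\sigma(f)\ge\sigma$ on $F$. We may restrict attention to estimators with values in $F$. Their loss is at most $4R^2\vartheta^{-2s}\sigma^{2\gamma}$. We apply Step 1 of the proof of Theorem~\ref{thm:equiv}(ii), which is valid for all $s$. It shows that the minimax risk is at least $\mathcal R-o(\sigma^{2\gamma})$, where $\mathcal R$ is the minimax risk over $F$ in the model $Df+\lambda_-\sigma Z$.

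An estimator for $F$ yields an estimator for the whole ellipsoid $H^s(\sqrt{R^2-u})$: estimate the coordinates $k<\vartheta N$ without bias and the coordinates $k>N/\vartheta$ by zero. Thus \eqref{eq:pinsker} implies
\[
\mathcal R\ge(\lambda_-^{2\gamma}+o(1))\Psi(u)-\big(\vartheta^{2t+1}+R^2\vartheta^{2s}\big)\sigma^{2\gamma}.
\]
We have $\Psi(u)\simeq\sigma^{2\gamma}$ with constants independent of $\vartheta$. Letting $\vartheta\downarrow0$ and $\lambda_-\uparrow1$ completes the proof.\qed

\end{document}
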